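\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\QBIL}{\mathsf{QBIL}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Tu}{\mathsf{T}^{\uparrow}}
\newcommand{\Tb}{\mathsf{T}^{\updownarrow}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cn}{{\sim}}

\begin{document}

\title{Restoring Craig Interpolation in Constant Domain\\ and Bi-intuitionistic Predicate Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Craig interpolation fails in the intuitionistic logic of constant domains $\CD$, and it still fails once co-implication is added. We ask which extensions of the language restore it, and give three answers. First, no collection of connectives determined by the Kripke frame restores Craig interpolation, deductive interpolation or Beth definability, even together with arbitrary generalized quantifiers of bounded arity. Second, there are two different compact and recursively axiomatizable ways of restoring Craig interpolation. One uses bounded quantifiers over worlds, and the other is a new logic of \emph{polarized} formulas. Each gives the least identity-free extension with interpolation that contains one or two specified operators. Third, no extension of $\CD$ with interpolation is contained in both. Hence neither $\CD$ nor bi-intuitionistic predicate logic has a least extension with interpolation.
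\end{quote}
\begin{quote}
{\bf Keywords.} constant domains, bi-intuitionistic predicate logic, Craig interpolation, Beth definability, generalized quantifiers
\end{quote}

\section{Introduction}

The logic of constant domains $\CD$ is the logic of those intuitionistic Kripke models in which all worlds have the same individuals. Mints, Olkhovikov and Urquhart \cite{mou} showed that it lacks the Craig Interpolation Property (CIP). Their counterexample, due to Mints, is the valid implication
\begin{multline*}
\bigl(\forall x\exists y(P(y)\wedge(Q(y)\to R(x)))\wedge\neg\forall xR(x)\bigr)\\
\to\bigl(\forall x(P(x)\to Q(x)\vee S)\to S\bigr).
\end{multline*}
Such a failure indicates that the language is too poor for its semantics, and the first remedy to try is a new connective (compare \cite{gs}). The obvious candidate is the co-implication $\ll$. It makes the axiom of constant domains derivable, and the resulting propositional logic has CIP \cite{ko}. However, Olkhovikov and Badia \cite{ob} proved that Mints's implication has no interpolant in bi-intuitionistic predicate logic $\QBIL$ either.

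What, then, has to be added? Call an extension of the language of $\CD$ a \emph{repair} if it has CIP. There is a trivial repair, namely all persistent formulas of the classical two-sorted language of Kripke models, so the question is how little will suffice. In neighbouring cases much is known. Fine's failure of interpolation in quantified modal logic \cite{fine} was repaired with hybrid operators by Areces, Blackburn and Marx \cite{abm}, and for $\mathsf{S5}$ Fitting \cite{fit} used propositional quantifiers. Least repairs have been found for several modal and hybrid languages by ten Cate \cite{tc}, and for the guarded and two-variable fragments by ten Cate and Comer \cite{tcc}. We know of no corresponding results for $\CD$ or $\QBIL$.

We show first that no better choice of connectives is available. For every $k$ there is a sentence of $\CD$ which defines a predicate implicitly, although no explicit definition exists even with identity, \emph{all} isomorphism-invariant connectives (finitary or not), and \emph{all} such quantifiers binding at most $k$ variables (Theorem \ref{T:operators}). So Beth definability and CIP fail throughout this range of languages, and deductive interpolation fails too. The theorem of \cite{ob} is a special case, and so is a negative answer to the question about the Beth property with which that paper ends.\footnote{The failure of the Beth property for $\CD$ itself is announced in \cite{olk}. The theory used there consists of $\forall x(s\to\exists y(P(y)\wedge(Q(y)\to R(x))))$, $\neg\forall xR(x)$ and $\forall x(P(x)\to Q(x)\vee s)$. By Mints's implication it entails $s\leftrightarrow\forall x\exists y(P(y)\wedge(Q(y)\to R(x)))$, so it can bear only on the projective form of the property. We do not rely on it.} We also show that no bounded number of world variables suffices for a repair (Theorem \ref{T:variables}).

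Next we give two kinds of repair. The logics $\Tu\supseteq\CD$ and $\Tb\supseteq\QBIL$ allow one to return to any world visited earlier, as with the storing and retrieving operators studied by Cresswell \cite{cre}. Their interpolation theorem (Theorem \ref{T:tree}) is a nominal-free relative of that of \cite{abm}. The logic $\Pol\supseteq\QBIL$ rests on a different idea: every subformula must be monotone or antitone in each of its free world variables, apart from a single conjunction or disjunction directly under the quantifier binding that variable. Our main positive result is that $\Pol$ has CIP (Theorem \ref{T:pol}). Among identity-free repairs, $\Tu$ is the least one containing, as a quantifier, the weakest interpolant of Mints's implication, and $\Pol$ is the least one containing two specified connectives (Theorem \ref{T:least}).

Finally, we prove that no repair lies below both $\Tb$ and $\Pol$ (Theorem \ref{T:noleast}). In contrast with \cite{tc,tcc}, therefore, $\CD$ and $\QBIL$ have no least repair.

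Several of our tools are borrowed. Worlds that are finite variations of one another appear in \cite{fine}. The use of bijections against all quantifiers of a given arity is due to Hella \cite{hel}, and \cite{cai} is a classical precedent for failures of interpolation of this generality. We also use recursively saturated pairs \cite{bs,ck}, bisimulation products \cite{mv}, and the method of forcing a formula into a logic by making it a unique interpolant \cite{tc,tcc}.

The languages and their invariance properties are set out in \S\ref{S:prelim}. The negative results are proved in \S\ref{S:neg}, the positive ones in \S\ref{S:pos}, and the absence of a least repair in \S\ref{S:noleast}. Some open questions are collected in \S\ref{S:con}.

\section{Preliminaries and notation}\label{S:prelim}

\subsection{Language and semantics}

Signatures are finite sets of predicate letters, possibly including propositional letters. Free variables do the work of constants, and identity is absent unless we say otherwise. A \emph{model} is a tuple $\M=(W,\leq,D,V)$, where $\leq$ is a preorder on the non-empty set $W$ of worlds, $D$ is a non-empty domain, and $V$ gives each letter an extension at each world, increasing along $\leq$. We call $(W,\leq,D)$ the \emph{skeleton} of $\M$. A \emph{submodel} is obtained by restricting $\leq$ and $V$ to a non-empty set of worlds, keeping the whole domain. An \emph{upset} is an upward closed set of worlds. A letter is \emph{rigid} if it has the same extension at all worlds. The words `above', `below', `successor' and `predecessor' are used non-strictly.

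The symbols $\bot,\top,\wedge,\vee,\forall,\exists$ are evaluated classically at each world, and
\begin{align*}
w\models\phi\to\psi&\iff\text{every $v\geq w$ with $v\models\phi$ has $v\models\psi$},\\
w\models\phi\ll\psi&\iff\text{some $v\leq w$ has $v\models\phi$ and $v\not\models\psi$}.
\end{align*}
This defines $\QBIL$, whose $\ll$-free fragment is $\CD$. We use $\neg$ and $\leftrightarrow$ as the usual abbreviations.

\begin{definition}
A \emph{logic} is a class of formulas with a forcing relation, containing the atomic formulas and closed, up to equivalence, under the connectives and quantifiers of $\CD$. Each formula has finitely many letters and free variables, its truth does not depend on the other letters and variables, and it is \emph{persistent}, that is, it defines an upset under every assignment.

A logic has \emph{CIP}, or is a \emph{repair}, if for each valid $\phi\to\psi$ it contains a formula $\theta$, in the letters and free variables common to $\phi$ and $\psi$, such that $\phi\to\theta$ and $\theta\to\psi$ are valid.
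\end{definition}

We write $\Lg\subseteq\Lg'$ if every formula of $\Lg$ is equivalent to one of $\Lg'$ in the same letters and free variables. An \emph{inflation} of $\M$ is a model $\N$ with the same worlds and order, together with a surjection $e$ from its domain onto $D$, such that $\N,w\models P(\bar a)$ iff $\M,w\models P(e\bar a)$. A logic is \emph{identity-free} if this equivalence always extends to all its formulas.

We write $\phi\models^g\psi$ if $\psi$ holds at all worlds of every model in which $\phi$ holds at all worlds. A \emph{deductive interpolant} for sentences $\phi,\psi$ is a sentence $\theta$ in their common letters with $\phi\models^g\theta$ and $\theta\models^g\psi$. Every Craig interpolant is a deductive one.

A sentence $\chi(S)$ \emph{implicitly defines} $S$ if
\[
\chi(S)\wedge\chi(S')\to\forall\bar x(S(\bar x)\leftrightarrow S'(\bar x))
\]
is valid for a fresh letter $S'$. The \emph{Beth property} requires that in this case $\chi(S)\to\forall\bar x(S(\bar x)\leftrightarrow\theta(\bar x))$ be valid for some $\theta$ in the remaining letters of $\chi$.

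\subsection{Tree formulas and bisimulations}

A model is also a classical two-sorted structure. Its first-order language $\mathsf{FO}$ has world variables $u,v,\ldots$, individual variables $x,y,\ldots$, atoms $P(u,\bar x)$ and $u\leq v$, and no identity. We use $\alpha,\beta,\gamma$ for $\mathsf{FO}$-formulas and $\cn$ for classical negation. The class of models is defined by an $\mathsf{FO}$-sentence. We identify a formula $\phi(\bar x)$ of $\QBIL$ with its standard translation $\phi(u,\bar x)$.

\begin{definition}
The \emph{tree formulas} are built from $\top$, $\bot$ and the atoms $P(u,\bar x)$ by $\cn,\wedge,\vee,\exists x,\forall x$ and the bounded quantifiers $(\exists v\geq u)$, $(\forall v\geq u)$, $(\exists v\leq u)$, $(\forall v\leq u)$, where $v$ is distinct from $u$. A tree formula is \emph{forward} if the last two quantifiers do not occur in it.

The logic $\Tb$ consists of the formulas $(\forall v\geq u)\alpha(v,\bar x)$, where $\alpha$ is a tree formula with no free world variable other than $v$, and $u$ denotes the world of evaluation. The logic $\Tu$ consists of those in which $\alpha$ is forward.
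\end{definition}

Every persistent $\alpha(u,\bar x)$ is equivalent to $(\forall v\geq u)\alpha(v,\bar x)$. It follows that $\Tu$ and $\Tb$ are logics, and that $\Tb$ is closed under $\ll$.

A \emph{bisimulation} between $\N$ and $\M$ is a relation between their worlds, together with a surjection $e$ from the domain of $\N$ onto that of $\M$, such that whenever $w$ is related to $p$:
\begin{itemize}
\item $\N,w\models P(\bar a)$ iff $\M,p\models P(e\bar a)$, for all $P$ and $\bar a$;
\item every successor of either of $w,p$ is related to some successor of the other.
\end{itemize}
It is \emph{two-way} if the second condition also holds for predecessors. Induction on formulas immediately gives the following.

\begin{lemma}\label{L:bisim}
Forward tree formulas have the same truth value under assignments that correspond by a bisimulation. If the bisimulation is two-way, this holds for all tree formulas.
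\end{lemma}

\subsection{Polarized formulas}

A \emph{signing} $s$ gives each world variable a sign, $+$ or $-$. We write $-s$ for the opposite signing, and $s[v^+]$, $s[v^-]$ for the results of resetting the sign of $v$.

\begin{definition}
The sets $F_s$ of \emph{polarized formulas} are defined by simultaneous induction.
\begin{enumerate}
\item $\top,\bot\in F_s$. If $s(u)=+$, then $P(u,\bar x)\in F_s$. If $s(u)=-$, then $\cn P(u,\bar x)\in F_s$.
\item If $s(u)=-$ and $s(v)=+$, then $u\leq v$ and $\cn(v\leq u)$ are in $F_s$.
\item $F_s$ is closed under $\wedge,\vee,\exists x,\forall x$.
\item If $\alpha\in F_{s[v^+]}$ and $\beta\in F_{s[v^-]}$, then $\exists v(\alpha\wedge\beta)$ and $\forall v(\alpha\vee\beta)$ are in $F_s$.
\end{enumerate}
The logic $\Pol$ consists of the formulas $\gamma(u,\bar x)\in F_s$ such that $s(u)=+$ and no world variable other than $u$ is free.
\end{definition}

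Three facts follow by induction. Membership in $F_s$ depends only on the signs of the free variables. A true member of $F_s$ remains true when the values of positive variables move up and those of negative variables move down. The negation of a member of $F_s$ is equivalent to a member of $F_{-s}$.

Since $\phi\to\psi$ and $\phi\ll\psi$ can be written as
\[
\forall v\bigl(\psi(v)\vee(\cn(u\leq v)\vee\cn\phi(v))\bigr)
\quad\text{and}\quad
\exists v\bigl(\phi(v)\wedge(v\leq u\wedge\cn\psi(v))\bigr),
\]
$\Pol$ is a logic extending $\QBIL$. All three of $\Tu$, $\Tb$ and $\Pol$ are recursive sets of $\mathsf{FO}$-formulas. Hence they are identity-free and compact, and their validities are recursively enumerable.

Polarized formulas are unaffected by certain insertions of new worlds. Let $\M$ be a submodel of $\N$, and let $X$ be an upset of $\M$. We say that $\N$ \emph{decides} $X$ if every world of $\N$ lies either above a member of $X$ or below a world of $\M$ outside $X$.

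The \emph{test formulas} of a polarized $\gamma$ are the formulas $\alpha$ used in the applications of clause 4 in its construction. Its \emph{test sets} in $\M$ are the upsets $\{p\mid\M\models\alpha(p)\}$. Here $\alpha$ is a test formula, $p$ is the value of the variable bound in that application of clause 4, and the other free variables have arbitrary values in $\M$.

\begin{lemma}\label{L:decide}
Let $\M$ be a submodel of $\N$, and suppose that $\N$ decides all the test sets in $\M$ of a polarized formula $\gamma$. Then $\gamma$ has the same truth value in $\M$ and in $\N$ under every assignment in $\M$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. Only clause 4 needs an argument. Let $X$ be the test set given by $\alpha$ and the assignment.

\textit{Case 1}. $\gamma=\exists v(\alpha\wedge\beta)$. A witness in $\M$ is a witness in $\N$ by the induction hypothesis. Conversely, let $w$ be a witness in $\N$. Every world of $\M$ above $w$ satisfies $\alpha$ in $\N$, and so belongs to $X$. Hence there is a $p\in X$ below $w$. This $p$ satisfies $\beta$ in $\N$, and so in $\M$. Thus $p$ is a witness in $\M$.

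\textit{Case 2}. $\gamma=\forall v(\alpha\vee\beta)$. Truth passes from $\N$ to $\M$ by the induction hypothesis. Suppose that $\gamma$ holds in $\M$, and let $w$ be a world of $\N$. If $w$ is above some $p\in X$, then $\alpha$ holds in $\N$ at $p$, hence at $w$. Otherwise $w$ is below some world $q\notin X$ of $\M$. Then $\beta$ holds at $q$ in $\M$, hence at $q$ in $\N$, hence at $w$.
\end{proof}

\section{Interpolation fails with any operators of bounded arity}\label{S:neg}

\subsection{Operators and an implicit definition}

\begin{definition}
An \emph{operator of arity $k$} with index set $I$ assigns an upset to every skeleton $(W,\leq,D)$ and every $I$-indexed family of maps from $D^k$ to upsets. The assignment must commute with isomorphisms of skeletons. For such an operator $O$, the formula $O\,x_1\ldots x_k(\phi_i)_{i\in I}$ holds on the upset that $O$ assigns to the maps $\bar c\mapsto\{w\mid w\models\phi_i(\bar c)\}$.

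For $k\geq1$, the logic $\Lg_k$ consists of the formulas with finitely many letters and free variables that are built from atoms and identities $x=y$ by all operators of arity at most $k$.
\end{definition}

The operators of arity $0$ are the connectives. They include those of $\QBIL$, infinite conjunctions and disjunctions, and every connective definable by propositional quantifiers or fixed points. The quantifiers $\forall$ and $\exists$ have arity $1$.

Fix $k\geq1$, put $n:=k+1$, and let $\bar x,\bar y$ be $n$-tuples of variables. Take letters $B,E,S,P$ of arities $1,2,n,n+1$ respectively, and put
\begin{align*}
\mathrm{Act}(z)&:=\exists\bar x\,P(z,\bar x),\\
\mathrm{Sub}(z)&:=\forall\bar x(P(z,\bar x)\to S(\bar x)\vee B(z)),\\
\mathrm{Sup}(z)&:=\forall\bar x(S(\bar x)\to P(z,\bar x)),\\
\mathrm{Less}(z)&:=\exists\bar y\bigl(S(\bar y)\wedge(P(z,\bar y)\to B(z))\\
&\qquad\qquad\wedge\forall\bar x(P(z,\bar x)\to S(\bar x)\vee E(x_1,y_1)\vee B(z))\bigr).
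\end{align*}
Let $\chi(S)$ be the conjunction of the following sentences of $\CD$:
\begin{gather}
\forall\bar x(S(\bar x)\vee\neg S(\bar x))\wedge\forall xy(E(x,y)\vee\neg E(x,y)),\label{E:dec}\\
\forall xy\,\neg(E(x,y)\wedge E(y,x)),\label{E:asym}\\
\forall z(\mathrm{Act}(z)\to\mathrm{Sub}(z)\vee\mathrm{Less}(z)),\label{E:max}\\
\neg\forall z(\mathrm{Act}(z)\wedge\mathrm{Sub}(z)\wedge\mathrm{Sup}(z)\to B(z)).\label{E:att}
\end{gather}
Given a relation $E$, write $f\lhd g$ for $n$-ary relations $f,g$ if there is a $\bar b\in g\setminus f$ such that $E(a_1,b_1)$ for all $\bar a\in f\setminus g$. Informally, $\chi(S)$ says that $S$ is the greatest value, in the sense of inclusion or $\lhd$, that $P(z,\cdot)$ takes before $B(z)$ becomes true.

\begin{lemma}\label{L:implicit}
The sentence $\chi(S)$ implicitly defines $S$.
\end{lemma}
\begin{proof}
Let $w\models\chi(S)\wedge\chi(S')$. By \eqref{E:dec}, the letters $S,S',E$ are rigid above $w$. Let $s,s'$ be the extensions of $S,S'$ there. By \eqref{E:att} for $S'$, there are $v\geq w$ and $c$ such that $v\models\mathrm{Act}(c)$, $v\not\models B(c)$, and $P(c,\cdot)$ has extension $s'$ at $v$. Then \eqref{E:max} for $S$ gives $s'\subseteq s$ or $s'\lhd s$. Symmetrically, $s\subseteq s'$ or $s\lhd s'$.

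Now $s'\lhd s$ is incompatible with $s\subseteq s'$, and by \eqref{E:asym} also with $s\lhd s'$. Thus $s'\subseteq s$, and by symmetry $s=s'$.
\end{proof}

\subsection{Refuting Beth definability and CIP}

We identify the $n$-element subsets of $\Q$ with increasing $n$-tuples, and denote their set by $[\Q]^n$. Call $f\subseteq[\Q]^n$ \emph{generic} if the following holds for every finite $C\subseteq\Q$ and every $\mathcal{Y}\subseteq[C]^{n-1}$: each non-empty open interval contains an $a\notin C$ such that
\[
\{Y\in[C]^{n-1}\mid Y\cup\{a\}\in f\}=\mathcal{Y}.
\]
A set chosen by independent fair coin tosses is generic with probability $1$. Changing finitely many members preserves genericity, since an interval can be shrunk to avoid the points involved. If $f$ and $g$ are generic, the back-and-forth argument extends every finite partial isomorphism from $(\Q,<,f)$ to $(\Q,<,g)$ to an isomorphism.

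Fix a generic $G$. Let $\mathcal{F}$ be the countable set of all $f\subseteq[\Q]^n$ that differ finitely from $G$ and satisfy $f\subseteq G$ or $f\lhd G$, where $E$ is read as $<$.

\begin{definition}
The model $\M_G$ has the set of worlds $\omega\times\mathcal{F}$, with $(m,f)\leq(m',f')$ iff $m<m'$ or $(m,f)=(m',f')$. Its domain $D$ consists of $\Q$ and new \emph{markers} $l_0,l_1,\ldots$. The letters $E$ and $S$ are rigid, with extensions $<$ on $\Q$ and $G$. At the world $(m,f)$:
\begin{itemize}
\item $B$ holds exactly of the $l_j$ with $j<m$;
\item $P$ holds exactly of the $(l_j,\bar a)$ with $j<m$ and $\bar a\in[\Q]^n$, and of the $(l_m,\bar a)$ with $\bar a\in f$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:model}
The sentence $\chi(S)$ holds at all worlds of $\M_G$.
\end{lemma}
\begin{proof}
The valuation is monotone, and \eqref{E:dec} and \eqref{E:asym} are clear. At $(m,f)$, the formula $\mathrm{Act}$ holds only of $l_0,\ldots,l_m$. For $j<m$ this world forces $B(l_j)$, hence $\mathrm{Sub}(l_j)$. All its proper successors force $B(l_m)$. Therefore it forces $\mathrm{Sub}(l_m)$ if $f\subseteq G$, and $\mathrm{Less}(l_m)$ if $f\lhd G$. This gives \eqref{E:max}.

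The world $(m,G)$ forces $\mathrm{Act}(l_m)$, $\mathrm{Sub}(l_m)$ and $\mathrm{Sup}(l_m)$, but not $B(l_m)$. Every world has a successor of this form, which gives \eqref{E:att}.
\end{proof}

For finite tuples $\bar a,\bar b$ from $D$, write $((m,f),\bar a)\approx((m',g),\bar b)$ if $m=m'$ and $a_i\mapsto b_i$ is a well-defined map which fixes the markers in $\bar a$ and which, on the rationals in $\bar a$, is a partial isomorphism from $(\Q,<,f)$ to $(\Q,<,g)$.

\begin{lemma}\label{L:auto}
If $(w,\bar a)\approx(w',\bar b)$, then there are an order automorphism $\sigma$ of $\omega\times\mathcal{F}$ and a permutation $\pi$ of $D$ such that $\sigma w=w'$ and
\[
(v,\bar a,\bar c)\approx(\sigma v,\bar b,\pi\bar c)\qquad\text{for all worlds $v$ and all $\bar c\in D^k$.}
\]
\end{lemma}
\begin{proof}
For a finite $A\subseteq\Q$ and $h\subseteq[\Q]^n$, let $h|A$ be the set of members of $h$ that meet $A$. An \emph{$A$-trace} is a subset of $[\Q]^n|A$ which differs finitely from $G|A$. If $h\in\mathcal{F}$, then $h|A$ is an $A$-trace.

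\textit{Claim}. Every $A$-trace $t$ equals $h|A$ for infinitely many $h\in\mathcal{F}$.

Put $h_0:=t\cup(G\setminus(G|A))$. By genericity, there are infinitely many $\bar d\in G$ whose entries exceed all elements of $A$ and all entries of the finitely many tuples in $h_0\setminus G$. For each of them, $h:=h_0\setminus\{\bar d\}$ differs finitely from $G$ and satisfies $h\lhd G$ and $h|A=t$. This proves the Claim.

Now let $w=(m,f)$ and $w'=(m,g)$, and let $A$ be the set of rationals in $\bar a$. Extend the given partial isomorphism to an isomorphism $\pi$ from $(\Q,<,f)$ onto $(\Q,<,g)$, and let $\pi$ fix the markers. The set $\pi[G]$ differs finitely from $\pi[f]=g$, hence from $G$. So $\pi$ maps the $A$-traces bijectively onto the $\pi[A]$-traces, and it sends $f|A$ to $g|\pi[A]$.

By the Claim, all fibres of the two trace maps on $\mathcal{F}$ are countably infinite. Matching them fibre by fibre, we get a permutation $\rho$ of $\mathcal{F}$ such that
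\[
\rho(f)=g\qquad\text{and}\qquad\rho(h)|\pi[A]=\pi[h|A]\quad\text{for all $h\in\mathcal{F}$.}
\]
Put $\sigma(j,h):=(j,\rho(h))$. If $\bar c\in D^k$, then every $n$-element set $Y$ of rationals taken from $\bar a,\bar c$ meets $A$, because $n>k$. Hence $Y\in h$ iff $\pi[Y]\in\rho(h)$. As $\pi$ preserves $<$ and fixes the markers, the lemma follows.
\end{proof}

\begin{lemma}\label{L:invariance}
If $(w,\bar a)\approx(w',\bar b)$ and $\theta$ is a formula of $\Lg_k$ in the letters $B,E,P$, then $w\models\theta(\bar a)$ iff $w'\models\theta(\bar b)$.
\end{lemma}
\begin{proof}
We use induction on $\theta$. Atoms and identities are covered by the definition of $\approx$. Let $\theta$ be $O\,x_1\ldots x_k(\phi_i)_{i\in I}$; smaller arities reduce to this case by dummy variables. Take $\sigma,\pi$ from Lemma \ref{L:auto}. By the induction hypothesis,
\[
\sigma[\{v\mid v\models\phi_i(\bar a,\bar c)\}]=\{v\mid v\models\phi_i(\bar b,\pi\bar c)\}
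\]
for all $i$ and $\bar c$. Since $O$ commutes with the automorphism $(\sigma,\pi)$ of the skeleton, $\sigma$ maps the upset defined by $\theta(\bar a)$ onto that defined by $\theta(\bar b)$. Finally, $\sigma w=w'$.
\end{proof}

\begin{theorem}\label{T:operators}
Let $k\geq1$.
\begin{enumerate}
\item There is a sentence $\chi(S)$ of $\CD$ which implicitly defines $S$, although $\chi(S)\models^g\forall\bar x(S(\bar x)\leftrightarrow\theta(\bar x))$ holds for no formula $\theta$ of $\Lg_k$ in its remaining letters.
\item There is a valid implication between sentences of $\CD$ which has no deductive interpolant in $\Lg_k$.
\end{enumerate}
Hence every logic $\Lg$ with $\CD\subseteq\Lg\subseteq\Lg_k$ lacks the Beth property, deductive interpolation and CIP.
\end{theorem}
\begin{proof}
Choose $\bar a\in G$ and $\bar b\in[\Q]^n\setminus G$. Then
\[
((0,G\setminus\{\bar a\}),\bar a)\approx((0,G),\bar b).
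\]
Lemma \ref{L:auto} gives a permutation $\sigma$ of the worlds with $(v,\bar a)\approx(\sigma v,\bar b)$ for all $v$. By Lemma \ref{L:invariance}, for every formula $\theta(\bar x)$ of $\Lg_k$ in $B,E,P$,
\begin{equation}\label{E:star}
\text{if $\theta(\bar a)$ holds throughout $\M_G$, then so does $\theta(\bar b)$.}
\end{equation}
Since $S(\bar a)$ holds everywhere and $S(\bar b)$ nowhere, Part 1 follows from Lemmas \ref{L:implicit} and \ref{L:model}.

For Part 2, take a new $n$-ary letter $C$. By Lemma \ref{L:implicit}, the implication
\[
\bigl(\chi(S)\wedge\forall\bar x(C(\bar x)\to S(\bar x))\bigr)\to\bigl(\chi(S')\to\forall\bar x(C(\bar x)\to S'(\bar x))\bigr)
\]
is valid. Suppose that $\theta$ is a deductive interpolant for it in $\Lg_k$. Interpret $S'$ in $\M_G$ as $G$. When $C$ is interpreted rigidly as $\{\bar a\}$, the antecedent holds everywhere, and so does $\theta$. Apply \eqref{E:star} to the formula obtained from $\theta$ by replacing each $C(\bar y)$ by $\bar y=\bar x$, with $\bar x$ fresh. It shows that $\theta$ also holds everywhere when $C$ is interpreted as $\{\bar b\}$. Then so does the consequent, whence $\bar b\in G$, a contradiction.
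\end{proof}

\textbf{Remark 1}. In \cite{ob}, deductive interpolation for the global consequence relation of $\QBIL$ is quoted as a theorem of Rauszer \cite{ra}. Theorem \ref{T:operators} with $k=1$ shows that this statement is false in the predicate case.

\subsection{Bounding the number of world variables}

One might hope to escape Theorem \ref{T:operators} with finitely many $\mathsf{FO}$-definable quantifiers, each allowed to bind tuples of any length. The translations of the resulting formulas can be written with a bounded number of world variables, so the next result excludes this too.

\begin{theorem}\label{T:variables}
For every $m\geq1$ there is a valid implication of $\CD$ none of whose interpolants is equivalent to an $\mathsf{FO}$-formula with at most $m$ world variables, free or bound.
\end{theorem}
\begin{proof}
With $i$ ranging over $0,\ldots,m$, put
\begin{align*}
\phi&:=\neg\forall zR(z)\wedge\forall z_0\ldots z_m\exists x\bigl(P(x)\to\textstyle\bigwedge_iR(z_i)\bigr),\\
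\psi&:=\forall x\textstyle\bigvee_iS_i(x)\to\bigvee_i\neg\forall x(S_i(x)\to P(x)).
\end{align*}
Suppose that $w$ forces $\phi$ and $\forall x\bigvee_iS_i(x)$, and that for each $i$ some $v_i\geq w$ forces $\forall x(S_i(x)\to P(x))$. Choose $c_i$ with $v_i\not\models R(c_i)$, and then $a$ with $w\models P(a)\to\bigwedge_iR(c_i)$. For some $i$ we have $w\models S_i(a)$. Then $v_i$ forces $P(a)$ and hence $R(c_i)$, a contradiction. So $\phi\to\psi$ is valid.

Choose sets $X_0,X_1,\ldots\subseteq\omega$ with two properties. Every pattern of membership in finitely many of the $X_j$ is realized by infinitely many numbers, and every pattern on finitely many numbers is realized by infinitely many of the $X_j$. Random sets will do. Let $\M_1$ have domain $\omega$ and a root below pairwise incomparable worlds $p_0,p_1,\ldots$, with $P$ empty at the root and equal to $X_j$ at $p_j$. Obtain $\M_2$ by adding to $X_0$ all numbers outside $X_1\cup\cdots\cup X_m$.

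The second property still holds in $\M_2$. The first still holds for any $m$ of the sets. Indeed, if these include the altered set, they omit some $X_j$ with $1\leq j\leq m$, and inside this $X_j$ nothing has changed.

Consider assignments of at most $m$ world variables and finitely many individual variables. Match an assignment in $\M_1$ with one in $\M_2$ if they satisfy the same equalities and $P$-atoms and send the same variables to the root. By the two properties, giving a new value to one variable on either side can be answered on the other. So the two roots satisfy the same formulas with at most $m$ world variables.

However, $\phi$ holds at the root of $\M_1$ if we put $w\models R(j)$ iff $w\not\leq p_j$. And $\psi$ fails at the root of $\M_2$ if each $S_i$ is interpreted rigidly as the extension of $P$ at $p_i$. Every interpolant therefore distinguishes the two roots.
\end{proof}

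\section{Interpolation holds for tree formulas and for polarized formulas}\label{S:pos}

\subsection{Proving CIP}

A structure is \emph{recursively saturated} if it realizes every recursive, finitely satisfiable set of formulas in one free variable with finitely many parameters. Every consistent theory in a finite language has a countable recursively saturated model (\cite{bs}; see also \cite[\S2.4]{ck}). We apply this to a pair of disjoint models, viewed as one structure.

Throughout this subsection, $\phi(u,\bar x)$ and $\psi(u,\bar x)$ have signatures $\Sigma_1$ and $\Sigma_2$, and $\Sigma_0:=\Sigma_1\cap\Sigma_2$. We may assume that $\bar x$ lists only common variables, by quantifying the others existentially in $\phi$ and universally in $\psi$.

\begin{lemma}\label{L:pair}
Let $\Gamma$ be a set of $\mathsf{FO}$-formulas in $\Sigma_0$ with free variables among $u,\bar x$, containing $\top,\bot$ and closed under $\wedge,\vee$. Suppose that no member of $\Gamma$ both follows from $\phi$ and implies $\psi$. Then there is a countable recursively saturated pair $(\M_1,\M_2)$ of models for $\Sigma_1$ and $\Sigma_2$ with
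\[
\M_1\models\phi(w_1,\bar a),\qquad\M_2\not\models\psi(w_2,\bar b),
\]
such that every member of $\Gamma$ true of $w_1,\bar a$ is true of $w_2,\bar b$.
\end{lemma}
\begin{proof}
By compactness, the consequences of $\phi$ in $\Gamma$ hold together with $\cn\psi$ at some $\M_2,w_2,\bar b$. By compactness again, $\phi$ holds at some $\M_1,w_1,\bar a$ together with the negations of all members of $\Gamma$ false of $w_2,\bar b$. Now take a countable recursively saturated model of the theory of this pair, with the displayed elements named.
\end{proof}

\begin{theorem}\label{T:tree}
$\Tu$ and $\Tb$ have CIP.
\end{theorem}
\begin{proof}
Consider $\Tu$, and suppose that a valid $\phi\to\psi$ has no interpolant. If a forward tree formula $\alpha$ in $\Sigma_0$ followed from $\phi$ and implied $\psi$, then $(\forall v\geq u)\alpha(v,\bar x)$ would be an interpolant, since $\phi$ is persistent. So Lemma \ref{L:pair} applies to the forward tree formulas.

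Call a finite list of pairs from $W_1\times W_2$ and $D_1\times D_2$ \emph{balanced} if its two sides satisfy the same forward tree formulas in $\Sigma_0$. As these formulas are closed under negation, the list pairing $w_1,\bar a$ with $w_2,\bar b$ is balanced.

Suppose that $(p,q)$ occurs in a balanced list and that $p'\geq p$. The conditions on $q'$ saying that $q'\geq q$ and that adding $(p',q')$ keeps the list balanced form a recursive set of formulas of the pair. To satisfy finitely many of them, conjoin the relevant formulas or negated formulas true of $p'$, prefix a bounded existential quantifier, and transfer the result to $\M_2$. So a suitable $q'$ exists. The same holds with the models exchanged. Using $\exists x$ instead, we can likewise find a partner for any individual of either model.

In $\omega$ steps we obtain sets $Y\subseteq W_1\times W_2$ and $Z\subseteq D_1\times D_2$ containing the initial list, with three properties. Every finite list from them is balanced. The set $Z$ projects onto both domains. For $(p,q)\in Y$, each successor of either coordinate is paired in $Y$ with a successor of the other.

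Let $\N$ have worlds $Y$, ordered coordinatewise, and domain $Z$. Evaluate the letters of $\Sigma_i$ in coordinate $i$; by balance, this is unambiguous on $\Sigma_0$. The projections to coordinate $i$ form a bisimulation between the $\Sigma_i$-reduct of $\N$ and $\M_i$. By Lemma \ref{L:bisim}, $\phi$ holds and $\psi$ fails at $(w_1,w_2)$ for the tuple pairing $\bar a$ with $\bar b$. This contradicts validity.

For $\Tb$, use all tree formulas and treat predecessors in the same way as successors.
\end{proof}

For $\Pol$ we cannot pair off worlds in this way, because a polarized formula cannot describe a world from above and from below under the same individual quantifier. Instead we interleave the worlds of the two models, so that each model decides the definable upsets of the other.

\begin{theorem}\label{T:pol}
$\Pol$ has CIP.
\end{theorem}
\begin{proof}
Suppose that a valid $\phi\to\psi$ has no interpolant, and apply Lemma \ref{L:pair} to the formulas of $\Pol$. Below, $\{i,j\}=\{1,2\}$.

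An \emph{arrow} $p\rightsquigarrow q$ is an ordered pair of worlds from different models. A \emph{position} is a finite list of arrows and of pairs from $D_1\times D_2$. Allot a separate world variable to each arrow and a separate individual variable to each pair. The position determines an assignment $g_i$ in $\M_i$, obtained by taking from each arrow or pair its member in $\M_i$. It also determines a signing $s_i$ of its world variables: a variable is positive if its arrow starts in $W_i$, and negative if its arrow ends in $W_i$.

Call the position \emph{good} if
\[
\M_i\models\gamma[g_i]\ \Longrightarrow\ \M_j\models\gamma[g_j]
\]
for every $\Sigma_0$-formula $\gamma\in F_{s_i}$ whose free variables are among those allotted. Since $s_j=-s_i$, taking negations shows that this condition is the same for $i=1$ and for $i=2$. The initial position, consisting of $w_1\rightsquigarrow w_2$ and the pairs matching $\bar a$ with $\bar b$, is good.

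\textit{Claim 1}. Given a good position and $c\in D_i$, there is a $d\in D_j$ such that the position remains good when $c$ is paired with $d$.

We need to realize the recursive set of conditions
\[
\M_i\models\gamma[g_i,c]\ \Longrightarrow\ \M_j\models\gamma[g_j,x],
\]
where $\gamma\in F_{s_i}$ is a $\Sigma_0$-formula in the allotted variables and a new variable $x$. Given finitely many conditions, let $\gamma'$ be the conjunction of those $\gamma$ whose premise is true. Then $\exists x\gamma'$ belongs to $F_{s_i}$ and holds in $\M_i$, so it holds in $\M_j$. Recursive saturation gives $d$.

\textit{Claim 2}. Given a good position and $p\in W_i$, there is a single $q\in W_j$ such that adding $p\rightsquigarrow q$ gives a good position, and adding $q\rightsquigarrow p$ instead also gives a good position.

For a new world variable $v$, we need to realize the recursive set of conditions
\[
\M_i\models\gamma[g_i,p]\ \Longrightarrow\ \M_j\models\gamma[g_j,v],
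\]
where $\gamma$ now ranges over the $\Sigma_0$-formulas in $F_{s_i[v^+]}\cup F_{s_i[v^-]}$ in the allotted variables and $v$. Given finitely many conditions, consider those whose premise is true. Let $\alpha$ be the conjunction of their formulas from the first set, and $\beta$ that of their formulas from the second. Then $\exists v(\alpha\wedge\beta)$ belongs to $F_{s_i}$ and holds in $\M_i$, so it holds in $\M_j$. Recursive saturation gives $q$.

We now build an increasing sequence of good positions, starting from the initial one and performing countably many tasks. For each individual of either model, we add a partner by Claim 1. For each $p\in W_i$ and each upset $X$ of $\M_j$ that is $\mathsf{FO}$-definable with parameters in the full signature $\Sigma_j$, we take $q$ from Claim 2 and add
\begin{equation}\label{E:task}
q\rightsquigarrow p\ \text{ if $q\in X$},\qquad p\rightsquigarrow q\ \text{ if $q\notin X$.}
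\end{equation}
Let $Z$ be the set of all pairs of individuals so obtained, with surjective projections $e_i:Z\to D_i$. Let $\leq$ be the least preorder on $W_1\cup W_2$ containing $\leq_1$, $\leq_2$ and all the arrows obtained.

\textit{Claim 3}. The restriction of $\leq$ to $W_i$ is $\leq_i$.

A path between worlds of $W_i$ splits into $\leq_i$-steps and excursions
\[
p\rightsquigarrow q\leq_jq'\rightsquigarrow p'.
\]
Take a position in the sequence containing both arrows of such an excursion, and let $v,v'$ be their variables. Then $s_j(v)=-$ and $s_j(v')=+$, so the formula $v\leq v'$ belongs to $F_{s_j}$. It holds in $\M_j$, and goodness yields $p\leq_ip'$.

For $P\in\Sigma_i$, declare that $P(\bar z)$ holds at $w\in W_1\cup W_2$ iff there is a $p\in W_i$ with $p\leq w$ and $\M_i,p\models P(e_i\bar z)$.

\textit{Claim 4}. For $P\in\Sigma_0$, the declarations for $i=1$ and $i=2$ agree.

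Let $p\in W_i$, $p\leq w$ and $\M_i,p\models P(e_i\bar z)$. Consider the task for $p$ and
\[
X:=\{q\in W_j\mid\M_j,q\models P(e_j\bar z)\}.
\]
Some position in the sequence contains both $\bar z$ and the arrow added for this task. By its goodness, that arrow cannot be $p\rightsquigarrow q$ with $q\notin X$. Hence it is $q\rightsquigarrow p$ with $q\in X$, and then $q\leq w$ witnesses the declaration for $j$.

We have thus defined a model $\N$ for $\Sigma_1\cup\Sigma_2$, with worlds $W_1\cup W_2$ and domain $Z$. By Claim 3, the submodel of its $\Sigma_i$-reduct on $W_i$ is the inflation of $\M_i$ along $e_i$. Inflation preserves all $\mathsf{FO}$-formulas, so the test sets in this submodel are definable upsets of $\M_i$. The model $\N$ decides each of them: the requirement is trivial for worlds in $W_i$, and it holds by \eqref{E:task} for worlds in $W_j$.

Let $\bar z$ pair $\bar a$ with $\bar b$. Lemma \ref{L:decide} gives $\N\models\phi(w_1,\bar z)$ and $\N\not\models\psi(w_2,\bar z)$. But $w_1\leq w_2$ and $\phi$ is persistent, so this contradicts the validity of $\phi\to\psi$.
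\end{proof}

\textbf{Remark 2}. By the usual argument, all three logics also have the Beth property. Since their validities are recursively enumerable, interpolants and explicit definitions can be found effectively.

\subsection{The repairs are determined by a few operators}

Consider the following quantifier and two connectives:
\begin{align*}
w\models\mathsf{M}x(\phi,\psi)&\iff\text{for every $v\geq w$, some $a$ has $v\models\phi(a)$ and $v\not\models\psi(a)$},\\
w\models\Box\phi&\iff\text{all worlds force $\phi$},\\
w\models\phi\unlhd\psi&\iff\text{$p\leq q$ whenever $p\not\models\psi$ and $q\models\phi$}.
\end{align*}
The sentence $\mathsf{M}x(P(x),Q(x))$ is the condition $J(P,Q)$ of \cite{mou}. It is shown there to be the result of universally quantifying $S$ in the consequent of Mints's implication, so it is the weakest possible interpolant for that implication. Clearly $\Tu$ and $\Tb$ are closed under $\mathsf{M}$. The logic $\Pol$ is closed under $\Box$ and $\unlhd$, which can be written as
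\[
\forall v(\phi(v)\vee\bot)\qquad\text{and}\qquad\forall v\bigl(\psi(v)\vee\forall v'(v\leq v'\vee\cn\phi(v'))\bigr).
\]

The next lemma uses these operators to make individuals serve as names of worlds.

\begin{lemma}\label{L:names}
Let $(\Lg_0,\mathcal{O})$ be one of
\[
(\Tu,\{\mathsf{M}\}),\qquad(\Tb,\{\mathsf{M},\ll\}),\qquad(\Pol,\{\Box,\unlhd\}),
\]
and let $\gamma(u,\bar y)$ be a formula of $\Lg_0$ in a signature $\Sigma$. There are a sentence $\eta$ and a formula $\delta(\bar y)$ in a larger signature, built by the operations of $\CD$ and those in $\mathcal{O}$, such that:
\begin{enumerate}
\item at any world forcing $\eta$, the formulas $\gamma$ and $\delta$ hold of the same tuples;
\item every $\Sigma$-model has an inflation with an expansion in which $\eta$ holds everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Add unary letters $L,H$, a binary letter $R$, and for each $P\in\Sigma$ a letter $P^*$ with one more argument. For an $\mathsf{FO}$-formula $\alpha$ in $\Sigma$, obtain the $\CD$-formula $\alpha^*$ by replacing world variables by fresh individual variables, $P$ by $P^*$, $\leq$ by $R$, and $\cn$ by $\neg$. Put
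\[
\delta(\bar y):=\exists x(L(x)\wedge\gamma^*(x,\bar y)).
\]
In all three cases we take as axioms excluded middle for $R$ and for each $P^*$, reflexivity and transitivity of $R$, and the following formulas. All axioms are understood to be universally closed.
\begin{gather}
R(x,y)\wedge P^*(x,\bar z)\to P^*(y,\bar z),\label{A:pers}\\
L(x)\to R(x,y)\vee H(y),\label{A:order}\\
R(x,y)\to(L(y)\to L(x))\wedge(H(y)\to H(x)),\label{A:mono}\\
(L(x)\wedge P^*(x,\bar z)\to P(\bar z))\wedge(P(\bar z)\to P^*(x,\bar z)\vee H(x)).\label{A:atom}
\end{gather}

Suppose that these axioms hold everywhere in a model $\N$ in which $R$ and the $P^*$ are rigid. Then $R$ and the $P^*$ define a $\Sigma$-model $\mathcal{I}$, whose set of worlds and whose domain are both copies of the domain of $\N$. At any world of $\N$, the formula $\alpha^*$ expresses the truth of $\alpha$ in $\mathcal{I}$.

Say that $a$ \emph{names} $w$ if $w\models L(a)$ and $w\not\models H(a)$. By \eqref{A:atom}, the world $w$ of $\N$ and the world $a$ of $\mathcal{I}$ then force the same $\Sigma$-atoms. By \eqref{A:order}, if $a$ names $w$, $b$ names $v$ and $w\leq v$, then $R(a,b)$.

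\textit{Case 1}. $\Lg_0=\Tu$. Add the axioms
\[
\mathsf{M}x(L(x),H(x)),\qquad(L(x)\to H(x))\to H(x),
\]
and let $\eta$ be the conjunction of all the axioms. Let $w\models\eta$. By Lemma \ref{L:bisim}, we may pass to the submodel $\N$ of successors of $w$. There the axioms hold everywhere, and $R$ and the $P^*$ are rigid.

By the first new axiom, every world has a name. Suppose that $a$ names $v$ and $R(a,b)$. Then $v\not\models H(b)$ by \eqref{A:mono}, so by the second new axiom $b$ names a successor of $v$. Thus naming, with the identity map on the domain, is a bisimulation between the $\Sigma$-reduct of $\N$ and $\mathcal{I}$.

Let $a$ name $w$. By Lemma \ref{L:bisim}, $\gamma(w,\bar c)$ is equivalent to $\gamma^*(a,\bar c)$, and this implies $w\models\delta(\bar c)$. Conversely, if $b$ witnesses $\delta(\bar c)$ at $w$, then $R(b,a)$ by \eqref{A:order}. The persistence of $\gamma$ in $\mathcal{I}$ then gives $\gamma^*(a,\bar c)$. This proves Part 1.

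\textit{Case 2}. $\Lg_0=\Tb$. Let $\eta_0$ be the conjunction of the axioms of Case 1 and
\[
L(x)\to(L(x)\ll H(x)).
\]
Put $\eta_{m+1}:=\neg(\top\ll\eta_m)$. This says that $\eta_m$ holds at all predecessors of all successors, and in particular it implies $\eta_m$.

If $w$ forces every $\eta_m$, then $\eta_0$ holds throughout the connected component of $w$, and $R$ and the $P^*$ are rigid there. By Lemma \ref{L:bisim} we may pass to this component. If $a$ names $v$ and $R(b,a)$, then $v\models L(b)$ by \eqref{A:mono}, so by the new axiom $b$ names a predecessor of $v$. Naming is therefore a two-way bisimulation, and $\gamma$ agrees with $\delta$ at $w$ as in Case 1. By the compactness of $\mathsf{FO}$, a single $\eta_m$ already implies this agreement. Take it as $\eta$.

\textit{Case 3}. $\Lg_0=\Pol$. Strengthen each excluded middle axiom $A\vee\neg A$ to $\Box A\vee\Box\neg A$, and add
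\begin{gather}
\neg\Box(L(x)\to H(x))\wedge(L(x)\unlhd H(x)),\label{A:nom}\\
\forall x(H(x)\vee\alpha^*(x))\to\exists x(L(x)\wedge\alpha^*(x)).\label{A:decide}
\end{gather}
In \eqref{A:decide}, $\alpha$ ranges over $\gamma$ and its test formulas, $x$ replaces the distinguished world variable, and the other variables are not displayed. Let $\eta$ be the result of prefixing $\Box$ to the conjunction of the axioms. If $\eta$ holds at a world of $\N$, then the axioms hold everywhere, and $R$ and the $P^*$ are rigid.

By \eqref{A:nom}, each $a$ names some world $p_a$; moreover, $L(a)$ holds exactly above $p_a$, and $H(a)$ fails exactly below $p_a$. By \eqref{A:order} and \eqref{A:mono}, $R(a,b)$ holds iff $p_a\leq p_b$. Let $\N_0$ be the submodel of the $\Sigma$-reduct of $\N$ on the worlds $p_a$. The map $a\mapsto p_a$ from $\mathcal{I}$ onto $\N_0$ preserves and reflects atoms, hence all $\mathsf{FO}$-formulas.

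Consequently \eqref{A:decide} says that $\N$ decides the test sets of $\gamma$ in $\N_0$, and also the upsets $X_{\bar c}:=\{p\mid\N_0\models\gamma(p,\bar c)\}$. By Lemma \ref{L:decide}, $X_{\bar c}$ consists of those $p_a$ for which $\N\models\gamma(p_a,\bar c)$. Since $\gamma$ is persistent and $\N$ decides $X_{\bar c}$, we have $\N\models\gamma(w,\bar c)$ iff $w$ is above a member of $X_{\bar c}$. The latter means that $w\models\delta(\bar c)$. This proves Part 1.

For Part 2, in all three cases, inflate the given model along the projection $D\times W\to D$. For $a=(d,p)$ and $b=(d',q)$, let $R(a,b)$ hold rigidly iff $p\leq q$, and let $P^*(a,\bar c)$ hold rigidly iff $p\models P(\bar c)$. Put
\[
w\models L(a)\iff p\leq w,\qquad w\models H(a)\iff w\not\leq p.
\]
Then $(d,p)$ names $p$. The axiom with $\mathsf{M}$ and the axioms \eqref{A:decide} are verified by taking for $x$ a name of the current world. The other axioms follow directly from these definitions. So $\eta$ holds everywhere.
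\end{proof}

\begin{theorem}\label{T:least}
Among the identity-free logics with CIP:
\begin{enumerate}
\item $\Tu$ is the least one closed under $\mathsf{M}$;
\item $\Tb$ is the least one closed under $\mathsf{M}$ and $\ll$;
\item $\Pol$ is the least one closed under $\Box$ and $\unlhd$.
\end{enumerate}
\end{theorem}
\begin{proof}
The three logics have the stated closure properties, and they have CIP by Theorems \ref{T:tree} and \ref{T:pol}. Let $(\Lg_0,\mathcal{O})$, $\gamma$, $\eta$ and $\delta$ be as in Lemma \ref{L:names}, and let $\Lg$ be an identity-free repair closed under $\mathcal{O}$. Form $\eta',\delta'$ by replacing the letters outside $\Sigma$ by fresh copies. By Part 1 of the lemma and the persistence of $\gamma$,
\[
\eta\wedge\delta(\bar y)\to(\eta'\to\delta'(\bar y))
\]
is a valid implication of $\Lg$. Let $\theta(\bar y)$ be an interpolant. Its letters belong to $\Sigma$.

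Given a $\Sigma$-model $\M$, take the expanded inflation from Part 2, and interpret each copy like its original. There $\theta$ is equivalent to $\delta$, and hence to $\gamma$, at every world. Both $\theta$ and $\gamma$ are invariant under inflation, so they are equivalent in $\M$. Thus $\Lg_0\subseteq\Lg$.
\end{proof}

\section{There is no least repair}\label{S:noleast}

In this section we fix
\begin{align*}
\phi&:=\neg\forall zR(z)\wedge\forall z\exists x\forall y(P(x,y)\to Q(x,y)\vee R(z)),\\
\psi&:=\forall x\exists y(P(x,y)\wedge(Q(x,y)\to S))\to S.
\end{align*}

\begin{lemma}\label{L:valid}
The implication $\phi\to\psi$ is valid.
\end{lemma}
\begin{proof}
Let $w$ force $\phi$ and the antecedent of $\psi$. Choose $c$ with $w\not\models R(c)$. Then choose $a$ with $w\models\forall y(P(a,y)\to Q(a,y)\vee R(c))$, and $b$ with $w\models P(a,b)\wedge(Q(a,b)\to S)$. It follows that $w\models Q(a,b)$, and so $w\models S$.
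\end{proof}

\begin{lemma}\label{L:both}
No interpolant for $\phi\to\psi$ is equivalent both to a sentence of $\Tb$ and to a sentence of $\Pol$ in the letters $P,Q$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is such an interpolant. Enumerate the finite subsets of $\Q$ as $C_a$, and the intervals with rational endpoints $s_b<t_b$ as $[s_b,t_b]$, where $a,b\in\omega$. For a real number $r$, put
\begin{align*}
r\models P(a,b)&\iff s_b\leq r\text{ and }[s_b,t_b]\cap C_a=\emptyset,\\
r\models Q(a,b)&\iff t_b<r.
\end{align*}
This makes every non-empty set of reals, with its usual order, into a model with domain $\omega$. Since $C_a$ is finite,
\begin{equation}\label{E:cover}
r\notin C_a\iff\text{some $b$ has $r\models P(a,b)$ and $r\not\models Q(a,b)$.}
\end{equation}
Let $\M$ be the model on $\Q$.

\textit{Claim 1}. $\M,0\not\models\theta$.

Only countably many upsets of $\M$ are $\mathsf{FO}$-definable with parameters. Choose an irrational $\xi>0$ which is not the infimum of any of them, and let $\M^+$ be the model on $\Q\cup\{\xi\}$. Then $\M^+$ decides each such upset $X$. Indeed, if $\inf X<\xi$, then a member of $X$ lies below $\xi$; otherwise, a rational outside $X$ lies above $\xi$. As $\theta$ is equivalent to a polarized formula, Lemma \ref{L:decide} shows that it has the same value at $0$ in $\M$ and in $\M^+$.

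Expand $\M^+$ by letting $S$ hold exactly at the worlds greater than $\xi$. Since $\xi$ belongs to no $C_a$, \eqref{E:cover} shows that $\xi$ forces the antecedent of $\psi$. It does not force $S$. So $\psi$ fails at $0$, and therefore $\theta$ fails there too.

\textit{Claim 2}. $\M,0\models\theta$.

Consider the finite sequences of rationals that begin with $0$ and have no two equal consecutive terms. Let $\ell(p)$ be the last term of $p$, and let $o$ be the sequence $(0)$. Join each sequence to each of its one-term extensions by an edge, directed towards the sequence with the greater last term. Write $p\leq q$ if there is a directed path, possibly empty, from $p$ to $q$. The underlying graph is a tree, and $\ell$ strictly increases along edges. Hence such a path is unique, and every interval of this order is finite.

Let $p$ force the same atoms as $\ell(p)$. This gives a countable model $\M^\flat$, and the graph of $\ell$ is a two-way bisimulation between $\M^\flat$ and $\M$.

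Enumerate the worlds of $\M^\flat$ as $q_c$ for $c\in\omega$, and put $p\models R(c)$ iff $p\not\leq q_c$. Then $\neg\forall zR(z)$ holds everywhere. Given $c$, choose $a$ with
\[
C_a=\{\ell(p)\mid o\leq p\leq q_c\}.
\]
If $p\geq o$ forces $P(a,b)$ but not $R(c)$, then $\ell(p)\in C_a$, and so $p\models Q(a,b)$ by \eqref{E:cover}. Thus $o\models\phi$, and therefore $o\models\theta$. As $\theta$ is equivalent to a tree formula, Lemma \ref{L:bisim} gives $\M,0\models\theta$.

The two claims contradict each other.
\end{proof}

\begin{theorem}\label{T:noleast}
No logic contained in both $\Tb$ and $\Pol$ has CIP. Consequently, neither $\CD$ nor $\QBIL$ has a least extension with CIP. This remains true if one considers only extensions that are identity-free, compact and recursively axiomatizable.
\end{theorem}
\begin{proof}
Every logic contains $\phi$ and $\psi$, so the first statement follows from Lemmas \ref{L:valid} and \ref{L:both}. By Theorems \ref{T:tree} and \ref{T:pol}, both $\Tb$ and $\Pol$ are extensions of $\QBIL$ with CIP, and both have the three further properties. A least extension with CIP would be contained in both.
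\end{proof}

\textbf{Remark 3}. It also follows that $\Pol$ is incomparable with each of $\Tu$ and $\Tb$. Moreover, since $\QBIL$ is contained in both $\Tb$ and $\Pol$, Lemmas \ref{L:valid} and \ref{L:both} by themselves give a short new proof that CIP fails in $\CD$ and in $\QBIL$.

\section{Conclusion}\label{S:con}

The failure of interpolation over constant domains survives the addition of any connectives determined by the frame, and of any quantifiers of bounded arity. It can be removed by keeping track of arbitrarily many worlds, and we have given two ways of doing so. Tree formulas keep the invariance of $\QBIL$ under bisimulations, while polarized formulas keep its invariance under the insertion of worlds described in Lemma \ref{L:decide}. No repair lies within both languages.

Some questions remain. We do not know whether there are minimal repairs, nor whether the formulas common to all identity-free repairs have a simple syntactic description. Finally, Theorem \ref{T:operators} does not cover connectives interpreted by additional structure on frames, since that structure may destroy the symmetries used in its proof.

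\end{document}
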